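\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\E{{\sf E}}
\def\prob{{\sf Prob}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Counting Patterns in Distributed Data:\\ A Dichotomy and an Exponential Quantum Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edges of an unweighted graph on $n$ vertices are divided among a fixed number of servers. We ask which pattern counts can be estimated with communication polylogarithmic in $n$. Our main result concerns closed walks of length four. Their number can be estimated within any factor $1+\eps$ using $O(\log n)$ qubits, whereas any factor below $5/4$ requires $n^{\Omega(1)}$ classical bits, even for two servers and any number of rounds. With $s$ servers the classical lower bound holds for approximation factors polynomial in $s$. The separation extends to all even cycles, and from length eight onward it holds even when each server stores whole rows of the data. We also determine the patterns $H$ whose homomorphisms can be counted within \emph{some} constant factor. If every component of $H$ is weakly norming, $O(\log n)$ bits suffice. For every other $H$, even a small polynomial factor requires polynomial communication, classical or quantum.
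\end{abstract}

\section{Introduction}
When a data set is spread over many servers, one would like to compute its statistics with an amount of communication that hardly depends on its size. Kannan, Vempala and Woodruff \cite{KVW14} achieved this for two tasks. For principal component analysis they allowed the data matrix to be an arbitrary sum of local matrices, and their communication depends only logarithmically on the number of rows. For higher-order correlations, such as counts of complete bipartite subgraphs, they assumed that the entries are non-negative and that each row is stored on one server.

Their correlation algorithms rest on the fact that frequency moments of a sum of non-negative vectors are cheap to estimate \cite{WZ12,KVW14}. The cost of this is now known up to logarithmic factors \cite{EKMWZ24}. With signed entries, higher moments need polynomial communication, so non-negativity is essential. We study how much further it goes. Can higher-order correlations be estimated under an arbitrary partition of the data? Which patterns can be counted at all?

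For a graph $H$ with $e(H)$ edges and no isolated vertices, and a non-negative symmetric matrix $A$, let
$$\hom(H,A)=\sum_{\phi:V(H)\to[n]}\ \prod_{uv\in E(H)}A_{\phi(u)\phi(v)} .$$
If $A$ is an adjacency matrix, this is the number of homomorphisms from $H$ to the graph. Stars give the frequency moments of the degree sequence. The cycle $C_{2k}$ gives $\tr A^{2k}$, the number of closed walks of length $2k$, which is also the $2k$-th moment of the spectrum. In particular,
$$\hom(C_4,A)=\sum_{j_1,j_2}\Big(\sum_i A_{ij_1}A_{ij_2}\Big)^2=\|A^TA\|_F^2$$
is the second moment of the pairwise co-occurrence counts. It is the most basic of the correlations in \cite{KVW14}.

\paragraph{Model.}
There are $s$ servers, which communicate through a central processor (CP). In the \emph{arbitrary partition model}, server $t$ holds the adjacency matrix $A^t$ of a simple graph on $[n]$. These graphs are edge-disjoint, and $A=A^1+\cdots+A^s$. The \emph{row partition model} is the special case in which the graph is bipartite and all edges at any one left vertex are on the same server. A \emph{$\lambda$-approximation} of a quantity $z$ is an output that lies in $[z,\lambda z]$ with probability at least $2/3$. We count total communication. Our lower bounds allow public randomness and any number of rounds. Logarithms are to base $2$, and $(n)_k=n(n-1)\cdots(n-k+1)$.

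\paragraph{Our Results}
\paragraph{Cycles and spectral moments.}
Our main theorem shows that the correlation algorithms of \cite{KVW14} have no classical counterpart for arbitrary partitions. It also shows that in the row partition model they cannot be extended to long cycles.

\begin{theorem}\label{thm:classical}
For each $k\ge2$ there is $\gamma_k>1$, with $\gamma_2=5/4$, such that the following holds. Fix $s=2^j\ge 2$ and $\lambda<\gamma_k^{\,j}$. Any randomized protocol that computes a $\lambda$-approximation of $\hom(C_{2k},A)$ in the arbitrary partition model communicates $\Omega(n^{1/(140kj)})$ bits. For $k\ge4$ this also holds in the row partition model.
\end{theorem}

Thus, with polylogarithmic communication, the approximation factor for closed 4-walks must be at least $5/4$ for two servers and at least $s^{0.32}$ for $s=2^j$ servers. We have not optimized the exponent of $n$. With quantum messages the problem becomes easy.

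\begin{theorem}\label{thm:quantum}
For every $k\ge 2$ and $0<\eps<1$, there is a quantum protocol in the arbitrary partition model that computes a $(1+\eps)$-approximation of $\hom(C_{2k},A)$ with $O_k(s^{4k-2}\eps^{-2}\log n)$ qubits in $O(k)$ rounds. It needs no prior entanglement.
\end{theorem}

Exponential separations between quantum and interactive classical communication go back to Raz \cite{Raz99}; see also \cite{KR11}. They are now known for total functions \cite{Gav26}, and they can be encoded into specially designed graph problems \cite{HY26}. For natural graph problems there are quantum advantages in one-pass streaming: polynomial for triangle counting \cite{Kal21} and exponential for maximum directed cut \cite{KPV24}. To our knowledge, Theorems \ref{thm:classical} and \ref{thm:quantum} give the first exponential advantage over interactive protocols for approximating a standard graph parameter. There is no promise on the input graph.

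The closest earlier result is due to Arunachalam, Girish and Lifshitz \cite{AGL23}. Settling a conjecture of Klauck and Lim \cite{KL19}, they proved that two players need $\Omega(\sqrt n)$ bits to estimate the normalized trace of a product of four $n\times n$ unitary matrices, although $O(\log n)$ qubits suffice. Their instances depend on cancellation. A non-negative unitary matrix is a permutation matrix, and for permutations the problem is solved by sampling. Theorem \ref{thm:classical} shows that the separation survives for $0/1$ data.

Four-cycle counting has also been studied extensively in streams \cite{MV20,LNP26}, where multi-pass lower bounds are usually derived from set disjointness. No reduction from two-party disjointness can prove Theorem \ref{thm:classical}, since it would give a polynomial quantum lower bound \cite{Razb03} and contradict Theorem \ref{thm:quantum}.

In our hard instance each of two players holds many disjoint copies of a sparse, highly symmetric graph $G$. Either the two vertex labelings are independent, or almost all the copies fit together as the rows and columns of Cartesian products $G\,\square\,G$. In the second case the two adjacency matrices essentially commute, which creates many 4-cycles. The symmetry of $G$ prevents the players from working out which edges would close such a cycle. To prove this we plant $M$ products one at a time, and show that each changes the distribution of the transcript by much less than $1/M$.

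\paragraph{General patterns.}
A graph $H$ is \emph{weakly norming} \cite{Hat10} if $\hom(H,\cdot)^{1/e(H)}$ satisfies the triangle inequality on non-negative symmetric matrices. Examples include complete bipartite graphs, even cycles, hypercubes and all reflection graphs \cite{Hat10,CL17}. Connected weakly norming graphs are bipartite and edge-transitive \cite{Sid20}. This class marks the exact boundary of constant-factor approximation.

\begin{theorem}\label{thm:dichotomy}
Fix a graph $H$ with no isolated vertices, and consider the arbitrary partition model.
\begin{enumerate}
\item If every component of $H$ is weakly norming, an $s^{e(H)-1}$-approximation of $\hom(H,A)$ can be computed deterministically in one round with $O(s\log n)$ bits.
\item Otherwise there is $\delta>0$ such that an $n^{\delta}$-approximation requires $\Omega(n^{\delta})$ bits or qubits, even for $s=2$.
\end{enumerate}
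\end{theorem}

For even cycles, Theorem \ref{thm:classical} shows that the polynomial dependence on $s$ in the first part is unavoidable. We do not settle the cost of a $(1+\eps)$-approximation for weakly norming graphs other than stars and cycles. The smallest open case is $K_{2,3}$.

\section{Counting Cycles}\label{sec:cycles}

\subsection{Upper bound for counting cycles}
We use the trace estimation circuit of Knill and Laflamme \cite{KL98}, which has been applied to communication in \cite{KL19} and to Schatten norms in \cite{CM18}. On its own it gives additive error proportional to the dimension. To get relative error, we apply it to dyadic pieces of the local spectra, starting each time from the piece of smallest rank.

Put $q=2k$, and ignore servers with no edges. Order the eigenvalues $\lambda_{t,1},\lambda_{t,2},\ldots$ of $A^t$ by decreasing absolute value. For $0\le b\le\log n$, let $A^t_b$ be the part of the spectral decomposition with indices in $[2^b,2^{b+1})$. Let $\sigma_{t,b}$ be the least power of two that is at least $\max(|\lambda_{t,2^b}|,1/n)$. For a sequence $\tau=((t_1,b_1),\ldots,(t_q,b_q))$, define
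$$W_\tau=2^{\min_i b_i}\prod_i\sigma_{t_i,b_i},\qquad W=\sum_\tau W_\tau .$$

\begin{figure}[H]
\begin{center}
\fbox{\parbox{0.95\textwidth}{
\medskip
{\sc CountWalks($k$, $\eps$)}
\begin{enumerate}
\item Each server $t$ sends the numbers $\sigma_{t,b}$ to CP.
\item In each of $O_k(s^{2q-2}/\eps^2)$ parallel trials:
\begin{enumerate}
\item CP draws $\tau$ with probability $W_\tau/W$ and rotates it cyclically so that $b_1=\min_i b_i$.
\item Server $t_1$ draws an index uniformly from $[2^{b_1},2^{b_1+1})$. If it exceeds $n$, the outcome is $0$. Otherwise the server prepares $|+\rangle|v\rangle$, where $v$ is the eigenvector with that index.
\item For $i=1,\ldots,q$, the state is passed to server $t_i$. With $M_i=A^{t_i}_{b_i}/\sigma_{t_i,b_i}$, it applies
$\left(\begin{smallmatrix}M_i&\sqrt{I-M_i^2}\\ \sqrt{I-M_i^2}&-M_i\end{smallmatrix}\right)$
to a fresh qubit $|0\rangle$ and the second register, controlled on the first qubit.
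\item CP measures the first qubit in the basis $|\pm\rangle$. The outcome is $\pm1$.
\end{enumerate}
\item CP estimates $\tr A^q$ by $W$ times the average outcome.
\end{enumerate}
}}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
The exponents of $\sigma_{t,0},\sigma_{t,1},\ldots$ form a monotone sequence of length $O(\log n)$ in a range of size $O(\log n)$. So the first step costs $O(\log n)$ bits per server. Each trial costs $O_k(\log n)$ qubits.

Given $\tau$ and $v$, the expected outcome is $\langle v|M_q\cdots M_1|v\rangle$. The eigenvectors that can be drawn span a space containing the range of $M_1$. Hence the expected outcome given $\tau$ is $2^{-b_1}\tr(M_q\cdots M_1)=\tr(A^{t_q}_{b_q}\cdots A^{t_1}_{b_1})/W_\tau$, and the estimate is unbiased.

It remains to bound $W$. Put $w_{t,b}=2^{b/q}\sigma_{t,b}$. Monotonicity of the eigenvalues gives $\sum_bw_{t,b}^q\le2^{q+2}\tr(A^t)^q$. By the inequality of arithmetic and geometric means,
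$$W_\tau\le 2^{-(\max_i b_i-\min_i b_i)/q}\cdot\frac1q\sum_i w_{t_i,b_i}^q .$$
If one pair $(t_i,b_i)$ is fixed, the first factor sums over the other pairs to at most $s^{q-1}\sum_{r\ge0}(2r+1)^{q-1}2^{-r/q}=O_q(s^{q-1})$. Non-negativity gives $\sum_t\tr(A^t)^q\le\tr A^q$. Therefore $W=O_q(s^{q-1})\tr A^q$. By Chebyshev's inequality the estimate has relative error at most $\eps/3$ with probability $2/3$, and dividing it by $1-\eps/3$ gives a $(1+\eps)$-approximation.
\end{proof}

\subsection{Lower bound for counting cycles}
We reduce from the following two-player problem. Let $\Gamma$ be a transitive group of permutations of a set $X$ of size $N$. Call $\Gamma$ \emph{$D$-spread} if, for all distinct $u,u'\in X$, the orbit of $u'$ under the stabilizer of $u$ has at least $D$ points.

Each player has the set of \emph{ports} $[L]\times X$. A set $\{r\}\times X$ is a \emph{line}. Alice's lines are called \emph{rows} and Bob's are called \emph{columns}. Put $n=LN$, and call the elements of $[n]$ \emph{names}. Alice's input $x$ and Bob's input $y$ are \emph{labelings}, that is, bijections from ports to names.

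A \emph{frame} for Alice is a map $\alpha$ from the set of \emph{cells} $X\times X$ to her ports, of the form given below. A frame $\beta$ for Bob is defined in the same way with the coordinates exchanged:
$$\alpha(u,w)=(r_w,\,g_wu),\qquad \beta(u,w)=(c_u,\,h_uw).$$
Here the rows $r_w$ are distinct, the columns $c_u$ are distinct, and $g_w,h_u\in\Gamma$. In a random frame all these choices are uniform. The distribution $P_t$ is sampled as follows. Choose random frames $\alpha_1,\ldots,\alpha_t$ on disjoint rows and, independently, $\beta_1,\ldots,\beta_t$ on disjoint columns. Then choose $(x,y)$ uniformly subject to $x\circ\alpha_i=y\circ\beta_i$ for all $i$. We say that $t$ \emph{grids} have been planted. Under $P_0$ the two labelings are independent and uniform.

\begin{theorem}\label{thm:grid}
Let $\Gamma$ be $D$-spread and let $K=D^{1/10}$. Suppose that $K$ is sufficiently large and $K\ge112\log N$. Let $L=N^{13}$ and $T=N^{12}-N^{11}$. For any deterministic protocol that communicates at most $K/4$ bits, the distributions of the transcript under $P_0$ and $P_T$ are at total variation distance $O((\log N)/K)$.
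\end{theorem}

We prove this in Section \ref{sec:grids}. To apply it we need a $\Gamma$-invariant $d$-regular graph $G$ on $X$ with few closed walks. Let $p$ be a large prime, and let $\mu_a$ be the number of closed walks of length $a$ at a vertex of $G$.

For $k=2$, take the point--line incidence graph of the projective plane over ${\bf F}_p$, with its full automorphism group. The group is transitive because the plane is self-dual. The nontrivial orbits of a vertex stabilizer have sizes $p+1$, $p^2$ and $p^2+p$. So $N=2(p^2+p+1)$ and $d=D=p+1$. There are no 4-cycles, so $\mu_4=2d^2-d$.

For $k\ge3$, take the Cayley graph of ${\bf F}_p^k$ with generators $(t,t^3,\ldots,t^{2k-1})$, $t\ne0$. Let $\Gamma$ be generated by the translations and the maps ${\rm diag}(t,t^3,\ldots,t^{2k-1})$. Then $N=p^k$, $d=p-1$, and we can take $D=d/(2k)$. A closed walk of even length $a\le2k$ is a sequence $t_1,\ldots,t_a$ whose odd power sums vanish up to degree $2k-1$. By Newton's identities the polynomial $\prod_i(z-t_i)$ is even, so the $t_i$ can be matched in opposite pairs. Hence $\mu_a\le(2kd)^{a/2}$.

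Alice places a copy of $G$ on each row and names its vertices by $x$. Call the resulting adjacency matrix $A_x$, and define $B_y$ from the columns in the same way. Because $\Gamma$ preserves $G$, each planted grid is a copy of $G\,\square\,G$ in which Alice holds the horizontal edges and Bob the vertical ones.

Let $\mathcal W$ be a set of words of length $2k$ in the letters $A,B$. For the arbitrary partition model it consists of the words in which each letter occurs an even number of times. For the row partition model, where $k\ge 4$, it consists of the concatenations of blocks $AA$ and $BB$. Put
$$\Phi(x,y)=\sum_{\omega\in\mathcal W}\tr\omega(A_x,B_y).$$

\begin{lemma}\label{lem:gap}
Let $\gamma_2=5/4$ and $\gamma_k=1+(8k)^{-k}$ for $k\ge3$. There is a number $\Phi_0$ such that, as $p\to\infty$, we have $\Phi\le(1+o(1))n\Phi_0$ with probability $1-o(1)$ under $P_0$, and always $\Phi\ge(\gamma_k-o(1))n\Phi_0$ under $P_T$.
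\end{lemma}

\begin{proof}
Let $G*G$ be the free product. This is the infinite graph formed by gluing copies of $G$, colored $A$ or $B$, in a tree-like way so that each vertex lies in one copy of each color. It covers $G\,\square\,G$ and each component of the colored multigraph $A_x\cup B_y$. Let $\Phi_0$ and $\Phi_1$ be the numbers of closed walks at a vertex of $G*G$ and of $G\,\square\,G$, respectively, with color sequence in $\mathcal W$. Note that $\Phi_0\ge d^k$. Under $P_T$ the grids contain a $1-1/N$ fraction of the names, so $\Phi\ge(1-1/N)n\Phi_1$.

Exactly $n\Phi_0$ of the walks counted by $\Phi$ lift to closed walks in $G*G$. We bound the others under $P_0$. A walk is specified by a word, a starting name, and one of $d$ choices at each step. Fix these, and expose $x$ and $y$ only as needed: first the port of the current name, then the name of the next port. Each of the $O(k)$ new exposures leads to a line or name seen earlier with probability $O(k/L)$. If none does, the names and lines visited form a tree, and the walk is closed only if its lift is. The expected number of other closed walks is therefore $O_k(nd^{2k}/L)=o(n)$. Markov's inequality gives the first assertion.

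It remains to compare $\Phi_0$ and $\Phi_1$. For $k=2$, the two constant words contribute $\mu_4$ each, and the four rotations of $AABB$ contribute $d^2$ each, in both graphs. The words $ABAB$ and $BABA$ contribute $d^2$ each in $G\,\square\,G$ and nothing in $G*G$. So $\Phi_0=8d^2-2d$ and $\Phi_1=10d^2-2d$.

For $k\ge3$, the bound on $\mu_a$ gives $\Phi_0\le\Phi_1\le4^k(2kd)^k$. In $G\,\square\,G$, go around a square with colors $ABAB$ and then make $k-2$ back-and-forth steps of color $A$. This gives $d^k$ closed walks whose lifts are not closed. In the row partition case, use rectangles with colors $AABBAABB$ whose sides do not backtrack, followed by $k-4$ back-and-forth steps. This gives $(d-1)^2d^{k-2}$ such walks. In both cases $\Phi_1-\Phi_0\ge(1-o(1))d^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Consider first the arbitrary partition model. Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and define
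$$M_0=A_x\otimes J\otimes I_2,\qquad M_1=B_y\otimes I_2\otimes J .$$
These are edge-disjoint simple graphs, and $\tr(M_0+M_1)^{2k}=4\Phi(x,y)$. Take $j$ independent pairs $(x_l,y_l)$, with associated matrices $M^{(l)}_0,M^{(l)}_1$. Index the servers by $b\in\{0,1\}^j$, and give server $b$ the graph $\bigotimes_lM^{(l)}_{b_l}$. These graphs are edge-disjoint, and their sum $A$ satisfies $\hom(C_{2k},A)=4^j\prod_l\Phi(x_l,y_l)$.

For the row partition model, put $M_0=A_x$ and $M_1=B_y$, and let server $b$ hold the rows of $\bigotimes_lM^{(l)}_{b_l}$. The matrix $R$ formed by all these rows has $R^TR=\bigotimes_l(A_{x_l}^2+B_{y_l}^2)$. Its bipartite graph has $2\tr(R^TR)^k=2\prod_l\Phi(x_l,y_l)$ closed walks of length $2k$.

In either model, Lemma \ref{lem:gap} shows that a $\lambda$-approximation distinguishes $P_0^{\otimes j}$ from $P_T^{\otimes j}$ with advantage $1/3-o(1)$. Change the pairs from $P_0$ to $P_T$ one at a time. For some $l$, and some fixing of the other pairs and of the random coins, the protocol distinguishes $(x_l,y_l)\sim P_0$ from $(x_l,y_l)\sim P_T$ with advantage $1/(4j)$. Alice can simulate CP and the servers with $b_l=0$, and Bob can simulate the others. By Theorem \ref{thm:grid} the communication is $\Omega(K)=\Omega(p^{1/10})$. The graph has $O(p^{14kj})$ vertices. Other sizes follow by adding isolated vertices.
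\end{proof}

For $k=2$ and $s=2$ the graph above is $2d$-regular, so the number of degenerate closed walks is known in advance. The proof therefore also applies to genuine 4-cycles: it is hard to tell whether their number is a $o(1)$ fraction or a $1/8-o(1)$ fraction of the number of paths of length two.

\section{Detecting Planted Grids}\label{sec:grids}
In this section we prove Theorem \ref{thm:grid}. All implied constants are absolute. The theorem follows from a bound on the effect of a single grid.

\begin{lemma}\label{lem:one}
Let $\Gamma$ and $K$ be as in Theorem \ref{thm:grid}, let $N^{12}\le L\le N^{13}$, and put $M=L/N$. For any deterministic protocol with at most $K/4$ bits, the transcripts under $P_0$ and $P_1$ are at total variation distance $O(1/(KM))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
The first $t$ pairs of frames, together with the names on them, have the same law under $P_t$ and $P_{t+1}$. Condition on them. What remains is an instance of $P_0$ or $P_1$, respectively, with $N^{13}-tN$ lines per player. By Lemma \ref{lem:one}, the total distance is at most $\sum_{t<T}O\big(1/(K(N^{12}-t))\big)=O((\log N)/K)$.
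\end{proof}

We now work under the hypotheses of Lemma \ref{lem:one}. We will often use
$$N\ge K^{10},\qquad M\ge N^{11},\qquad n=MN^2,\qquad \log n\le K/8 .$$

\subsection{Dense rectangles}
Let $F$ be a nonempty set of labelings, all extending a partial labeling $\rho$ with $|\rho|$ \emph{fixed} ports. The other ports are \emph{free}. The \emph{deficiency} of $F$ is $\Delta(F)=\log\big((n-|\rho|)!/|F|\big)\ge0$. Suppose the free ports are grouped into blocks, which will be either single ports or whole lines. We call $F$ \emph{$\theta$-dense} if, for every union $W$ of $t$ blocks and every assignment $z$ of names to $W$,
$$\prob_{x\in F}(x|_W=z)\le 2^{\theta t}/(n-|\rho|)_{|W|}.$$
Part (b) of the next lemma is the density-restoring partition of \cite{GLMWZ16,GPW17}, adapted to permutations. In both parts, $F'$ is the piece containing a uniform $x\in F$, and it is considered with its enlarged partial labeling.

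\begin{lemma}\label{lem:restore}
(a) Partition $F$ by revealing the names of some given free ports, or the ports of some given unfixed names. Then $\E\,2^{\Delta(F')}\le2^{\Delta(F)}$.

(b) For any $\theta>0$, $F$ can be partitioned into $\theta$-dense pieces, each of which fixes some additional blocks. If $F'$ fixes $t$ additional blocks, then $\Delta(F')+\theta t\le\Delta(F)+\zeta$, where $\zeta\ge 0$ satisfies $\prob(\zeta>z)\le2^{-z}$ for all $z\ge0$.
\end{lemma}

\begin{proof}
(a) If $t$ names are fixed, there are at most $(n-|\rho|)_t$ pieces, and each contributes $(n-|\rho|-t)!/|F|$ to the expectation.

(b) Let $F^*$ be the part of $F$ not yet assigned to a piece. Choose a maximal union $W$ of blocks, say $t$ of them, for which some $z$ satisfies $\prob_{x\in F^*}(x|_W=z)\ge2^{\theta t}/(n-|\rho|)_{|W|}$. The empty set qualifies, so such a $W$ exists. Remove the piece $F'=\{x\in F^*:x|_W=z\}$ and repeat. This piece is $\theta$-dense by maximality. It satisfies the stated inequality with $\zeta=\log(|F|/|F^*|)$. The pieces with $\zeta>z$ have total size less than $2^{-z}|F|$.
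\end{proof}

Call a rectangle $F_A\times F_B$ \emph{good} if there is a set $S$ of at most $K$ names with the following properties.
\begin{enumerate}
\item Both $F_A$ and $F_B$ fix the ports of the names in $S$. With respect to these partial labelings, both are $4$-dense over single ports and have deficiency at most $K$.
\item The multigraph with one edge for each name in $S$, joining its row to its column, is a forest.
\end{enumerate}
The idea of refining a protocol so that its fixed part contains no cycle was used by Fei, Minzer and Wang \cite{FMW25} for Max-Cut.

\begin{lemma}\label{lem:refine}
The rectangles of the protocol can be subdivided into rectangles so that those which are not good have total $P_0$-measure $O(1/(KM))$.
\end{lemma}

\begin{proof}
After each bit of the protocol, the speaker applies Lemma \ref{lem:restore}(b), with single ports and $\theta=4$, and announces the piece. If this fixes new names, they join $S$. The other player then reveals his or her ports for these names and restores density in turn. The players alternate until a restoration fixes no name, and then the protocol resumes. Both sets are dense at that point. Moreover, a player's set is always dense just before that player reveals ports.

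Let $\Delta$ be the sum of the two deficiencies. Under $P_0$ the inputs are uniform on the current rectangle. In conditional expectation, a bit multiplies $2^{\Delta/2+2|S|}$ by at most $\sqrt2$, a revelation by at most $1$, and a restoration by at most $\E\,2^{\zeta/2}\le2$. So
$$2^{\Delta/2+2|S|-(\#\text{bits})/2-(\#\text{restorations})}$$
is a supermartingale that starts at $1$. There are at most $K/4+|S|$ restorations. Hence at the end $\E\,2^{\Delta/2+|S|}\le2^{3K/8}$, and with probability at least $1-1/n$ we have $\Delta/2+|S|\le K/2$.

Suppose that, in each revelation, the new names fall in distinct lines of the revealing player that contain no earlier fixed name. Then each new edge ends at a new vertex, and the multigraph remains a forest. While $|S|\le K$, density shows that a given new name falls in an occupied line with probability $O(K/L)$. Likewise, two given new names fall in the same line with probability $O(1/L)$. The total failure probability is $O(K^2/L)=O(1/(KM))$.
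\end{proof}

\begin{lemma}\label{lem:main}
Every good rectangle $R$ satisfies $P_1(R)\ge\big(1-O(1/(KM))\big)P_0(R)$.
\end{lemma}

The total variation distance between the transcripts is at most $\sum_R\max(P_0(R)-P_1(R),0)$, summed over the subdivided rectangles. So Lemmas \ref{lem:refine} and \ref{lem:main} imply Lemma \ref{lem:one}.

\subsection{The effect of one grid on a good rectangle}
We prove Lemma \ref{lem:main}. Let $x\in F_A$ and $y\in F_B$ be uniform, and let $\alpha,\beta$ be random frames, all independent. For fixed frames, the event $x\circ\alpha=y\circ\beta$ has $P_0$-measure $1/(n)_{N^2}$. Therefore
$$Z:=\frac{P_1(R)}{P_0(R)}=(n)_{N^2}\,\prob(x\circ\alpha=y\circ\beta).$$
We will single out the lines about which the rectangle carries appreciable information. They form connected components. Grids that avoid these lines contribute about $1$ to $Z$, less $1/M$ for each component. We then show that the grids through each component restore the missing $1/M$.

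\paragraph{Special lines.}
Put $m=N^3$. Let $I_0$ and $J_0$ be the rows and columns of the forest. Partition $F_A$ by revealing all names in the rows of $I_0$. Then apply Lemma \ref{lem:restore}(b) with rows as blocks and $\theta=1/m$. Each resulting \emph{piece} fixes all the names in a set $I\supseteq I_0$ of \emph{special} rows. Let $a$ be the set of these names. Call the piece \emph{normal} if its deficiency is at most $2K$ and $|I|\le3Km$. By Lemma \ref{lem:restore}, the piece of $x$ is normal with probability at least $1-2/n$. Do the same for Bob, obtaining special columns $J\supseteq J_0$ that contain a set $b$ of names. The \emph{overlap graph} has vertex set $I\sqcup J$ and one edge for each name in $a\cap b$, joining its row to its column.

Fix a normal piece for Alice. For $t\le m$, choose $x$ uniformly in the piece, distinct uniformly random non-special rows $r_1,\ldots,r_t$, and independent uniform $g_1,\ldots,g_t\in\Gamma$. Let $\varphi_t$ be the density of the array $(x(r_l,g_lu))_{l\le t,\,u\in X}$ with respect to the uniform measure on $([n]^X)^t$. Norms and inner products below refer to this product measure.

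Let $\varphi^0_t$ be the corresponding density when $x$ is uniform on the non-special ports. It equals $n^{Nt}/(n-|a|)_{Nt}=1+O(N^{-4})$ on arrays of distinct names outside $a$, and is zero elsewhere. The piece is $(1/m)$-dense, so $\varphi_t\le2^{t/m}\varphi_t^0$. In particular,
\begin{equation}\label{eq:bounded}
\varphi_m\le3,\qquad\qquad \varphi_t\le1+N^{-2}\quad\text{for } t\le N.
\end{equation}
Define $\psi_t$ and $\psi_t^0$ from Bob's columns in the same way.

Let $f_t$ denote either $\varphi_t$ or $\varphi_t-\varphi_t^0$. The function $f_m$ is symmetric in its rows, and $f_t$ is its marginal on the first $t$ rows. Write $f_t=\sum_{U\subseteq[t]}f^U$ for the orthogonal (Efron--Stein) decomposition with respect to rows. The components do not depend on $t$, and components with index sets of equal size have equal norms. Hence
\begin{equation}\label{eq:es}
\|f^U\|_2^2\le\|f_m\|_2^2\Big/\binom m{|U|}.
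\end{equation}

We will also use an elementary inequality. If $0\le f,f'\le1+\eta\le 2$ and $\E f,\E f'\ge1-\delta$, then expanding $(1+\eta-f)(1+\eta-f')\ge0$ gives
\begin{equation}\label{eq:product}
\E ff'\ge1-\eta^2-4\delta .
\end{equation}

Given two normal pieces and sets $I'\subseteq I$, $J'\subseteq J$, define
$$Z(I',J')=(n)_{N^2}\,\prob\big(x\circ\alpha=y\circ\beta,\ \alpha,\beta\text{ use exactly the special lines }I',J'\mid\text{pieces}\big).$$
Set $Z(I',J')=0$ if either piece is not normal. Then $Z\ge\E\sum_{I',J'}Z(I',J')$.

\paragraph{Grids that avoid the special lines.}
We need a version of Shearer's inequality for permutations, due to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite[Proposition 21]{BCLM11}; see \cite{CS24} for this entropy form. Let $\nu$ be a distribution on the bijections between two finite sets, and let $\nu^0$ be uniform. Let $W$ be a random subset of the domain that meets each two-element set with probability at most $\theta$. Then the laws of the restrictions to $W$ satisfy
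\begin{equation}\label{eq:shearer}
\E_W\KL(\nu_W\,\|\,\nu^0_W)\le\theta\KL(\nu\,\|\,\nu^0).
\end{equation}

\begin{claim}\label{cl:bulk}
For normal pieces, $Z(\emptyset,\emptyset)\ge1-\dfrac{|I|+|J|-|a\cap b|}{M}-O\Big(\dfrac1{KM}\Big)$.
\end{claim}

\begin{proof}
Regard $\varphi_N$ and $\psi_N$ as functions of one array $V\in[n]^{X\times X}$, read by rows and by columns respectively. Then
$$Z(\emptyset,\emptyset)=c\,\langle\varphi_N,\psi_N\rangle,\qquad c=\frac{(L-|I|)_N}{(L)_N}\cdot\frac{(L-|J|)_N}{(L)_N}\cdot\frac{(n)_{N^2}}{n^{N^2}}\le1 .$$
Write $\varphi_N=\varphi_N^0+f$ and $\psi_N=\psi_N^0+f'$. Since $|a|,|b|\le3KN^4$, we have
\begin{align*}
c\,\langle\varphi_N^0,\psi_N^0\rangle&=\frac{(L-|I|)_N\,(L-|J|)_N}{(L)_N^2}\cdot\frac{(n)_{N^2}\,(n-|a\cup b|)_{N^2}}{(n-|a|)_{N^2}\,(n-|b|)_{N^2}}\\
&=1-\frac{|I|+|J|-|a\cap b|}M+O\Big(\frac{K^2N^8}{M^2}\Big).
\end{align*}
The error here is $O(1/(KM))$. We show that the other three inner products are also this small.

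Under both $\varphi_N$ and $\varphi^0_N$, the name in any one cell is uniform outside $a$, because $\Gamma$ is transitive. So $f$ is orthogonal to every function of a single cell. Let $h(V)$ be the number of cells with a name in $b$. On the support of $f$, the density $\psi_N^0$ is a constant, at most $2$, times $\one[h=0]$. Also
$$\langle f,\one[h=0]\rangle=\langle f,\one[h=0]-1+h\rangle,\qquad 0\le\one[h=0]-1+h\le\tbinom h2 .$$
Since $|f|\le2$, it follows that $|\langle f,\psi_N^0\rangle|=O(\E\binom h2)=O(|b|^2/M^2)$. The term $\langle\varphi_N^0,f'\rangle$ is bounded in the same way.

Finally, consider $\langle f,f'\rangle$. Apply \eqref{eq:shearer} to Alice's piece, with $W$ the union of $m$ random non-special rows. By convexity, $\KL(\varphi_m\|\varphi_m^0)=O(Km/L)$. Both densities are at most $3$, and squared Hellinger distance is at most relative entropy. Hence $\|\varphi_m-\varphi_m^0\|_2^2=O(Km/L)$. Write $f=f_{1}+f_{\ge2}$, where $f_1$ is the sum of the components that involve one row. By \eqref{eq:es} and the bound $\binom Nt/\binom mt\le(N/m)^t$,
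$$\|f\|_2^2=O(K/M),\qquad\|f_{\ge2}\|_2^2=O\big(K/(N^2M)\big).$$
The same holds for $f'=f'_1+f'_{\ge2}$, decomposed by columns. A row and a column share exactly one cell, and a one-row component of $f$ has mean zero given that cell. So $\langle f_1,f_1'\rangle=0$, and
$$|\langle f,f'\rangle|\le\|f_{\ge2}\|_2\|f'\|_2+\|f\|_2\|f'_{\ge2}\|_2=O\big(K/(NM)\big).\qedhere$$
\end{proof}

\paragraph{Grids through special lines.}
Let $|I'|=i\le N$ and $|J'|=j\le N$. A \emph{placement} records how the frames use these lines. It consists of distinct points $w_r\in X$ and elements $g_r\in\Gamma$ for $r\in I'$, together with distinct points $u_c\in X$ and elements $h_c\in\Gamma$ for $c\in J'$. It prescribes the name $x(r,g_ru)$ for the cell $(u,w_r)$, and the name $y(c,h_cw)$ for the cell $(u_c,w)$. The $ij$ cells $(u_c,w_r)$ form the \emph{core}. Let $\mathcal C$ be the event that the two prescriptions agree on the core.

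Fill the remaining $(N-i)(N-j)$ cells with independent uniform names. Let $\varphi$ be the value of $\varphi_{N-i}$ on the $N-i$ rows of the array other than the $w_r$. Let $\psi$ be the value of $\psi_{N-j}$ on the $N-j$ columns other than the $u_c$. Summing over the contents of the remaining cells shows that, given the pieces and the placement, the probability of $x\circ\alpha=y\circ\beta$ is $n^{ij-N^2}\one_{\mathcal C}\,\E[\varphi\psi]$. The frame $\alpha$ uses exactly the special rows $I'$ with probability $(N)_i(L-|I|)_{N-i}/(L)_N$, and similarly for $\beta$. For normal pieces we obtain
\begin{equation}\label{eq:weight}
Z(I',J')\ge\big(1-O(N^{-7})\big)\,\frac{(N)_i(N)_j\,n^{ij}}{L^{i+j}}\ \E[\one_{\mathcal C}\,\varphi\psi],
\end{equation}
where the expectation is over a uniform placement and the remaining cells.

\begin{claim}\label{cl:small}
Suppose the pieces are normal and $(I',J')$ is a component of the overlap graph that is a single vertex or a single edge. Then $Z(I',J')\ge(1-O(N^{-4}))/M$.
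\end{claim}

\begin{proof}
For a single vertex, $\mathcal C$ always holds. For a single edge, the row and the column share exactly one name, so $\prob(\mathcal C)=N^{-2}$. In both cases \eqref{eq:weight} becomes $Z(I',J')\ge(1-O(N^{-7}))\,\E[\varphi\psi\mid\mathcal C]/M$.

Fix a placement for which $\mathcal C$ holds. If $j=0$, then $\E\varphi=1$. If $j=1$, then each of the $t=N-i$ rows on which $\varphi$ depends has one prescribed name. These names $v_1,\ldots,v_t$ are distinct. They lie outside $a$, because $(I',J')$ is a component. So $\E\varphi$ is a marginal density of $\varphi_t$, namely
$$\E\varphi=\frac{n^t}{(L-|I|)_t\,N^t}\ \prob(v_1,\ldots,v_t\text{ lie in distinct rows}\mid\text{piece})\ge1-O(N^2/L).$$
The last step uses the density of the piece: two given names outside $a$ share a row with probability $O(1/L)$. The same bound holds for $\E\psi$. Now apply \eqref{eq:bounded} and \eqref{eq:product} with $\eta=N^{-2}$.
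\end{proof}

The next claim handles the trees of the forest. It is where the orbit sizes of $\Gamma$ enter. Here we must average over the pieces, since a fixed pair of pieces usually disagrees on the core.

\begin{claim}\label{cl:tree}
If $(I',J')$ is a tree of the forest, then $\E\,Z(I',J')\ge(1-O(K^{-2}))/M$.
\end{claim}

\begin{proof}
We have $1\le i,j\le K$. The tree has $i+j-1$ edges, so $\kappa=(i-1)(j-1)$ core cells do not correspond to edges. For an edge $rc$, let $(r,p_{rc})$ and $(c,q_{rc})$ be the fixed ports of its name. Draw all the variables $w_r,g_r,u_c,h_c$ independently and uniformly, without requiring distinctness. Call them \emph{aligned} if
$$g_ru_c=p_{rc}\quad\text{and}\quad h_cw_r=q_{rc}\qquad\text{for every edge }rc.$$
Removing leaves one at a time shows that this has probability $N^{-2(i+j-1)}$. In an aligned placement, the prescriptions agree on the core cells that correspond to edges. Keep only the aligned placements in \eqref{eq:weight}. Since
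$$N^{i+j}\,L^{-i-j}\,N^{-2(i+j-1)}\,n^{i+j-1}=1/M,$$
it suffices to prove that
\begin{equation}\label{eq:goal}
\E\big[\one[\text{pieces normal, }u_c\text{ distinct, }w_r\text{ distinct}]\ n^\kappa\one_{\mathcal C}\,\varphi\psi\ \big|\ \text{aligned}\big]\ge1-O(K^{-2}),
\end{equation}
where $x\in F_A$ and $y\in F_B$ are uniform. We condition on alignment from now on.

\emph{Positions rarely collide.} Define the \emph{position} of a port $(r,p)$ with $r\in I'$ to be $g_r^{-1}p$. The ports of names in $S$ have the positions $u_c$. Regard any other such port as an extra column, attached as a leaf to its row, with its position playing the role of $u_c$. We show that two distinct columns $c,c'$ of this enlarged tree satisfy $\prob(u_c=u_{c'})\le1/D$.

Root the tree at $c$. The variables can be generated from the root outward, with each $g_r$ uniform subject to the one constraint from its parent. Let $r$ be the parent of $c'$, and let $c''$ be the parent of $r$. Given $u_c$ and $u_{c''}$, the element $g_r^{-1}$ is uniform among those that send $p_{rc''}$ to $u_{c''}$. As $p_{rc'}\ne p_{rc''}$ and $\Gamma$ is $D$-spread, the point $u_{c'}=g_r^{-1}p_{rc'}$ is uniform on a set of size at least $D$. This proves the bound.

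\emph{A second partition.} Independently of the partition into pieces, apply Lemma \ref{lem:restore}(b) to $F_A$ with single ports and $\theta=K^{-3}$. Call the resulting sets \emph{parts}, and let $Q(x)$ be the set of additional ports fixed by the part of $x$. Call $x$ \emph{safe} for the placement if
\begin{itemize}
\item its piece is normal and $|Q(x)|\le2K^4$, and
\item the points $u_c$ and the positions of the ports of $Q(x)$ in rows of $I'$ are all distinct.
\end{itemize}
The placement is independent of $x$. So $x$ is safe with probability at least $1-3/n-(2K^4+K)^2/D=1-O(K^{-2})$. Define safety of $y$ symmetrically.

Fix an aligned placement. Let $U$ be a set of $t\ge0$ points of $X$ other than the $u_c$. Let $W$ consist of Alice's ports for the $\kappa$ non-edge core cells, together with the $ti$ ports $(r,g_ru)$ for $r\in I'$ and $u\in U$. We claim that, for every assignment $z$,
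\begin{equation}\label{eq:strip}
n^{|W|}\,\prob(x\text{ is safe and }x|_W=z)\le(1+1/K)(20K)^t .
\end{equation}
If any $x$ is safe, then $W$ contains no port of a name in $S$. For safe $x$, the set $Y=Q(x)\cap W$ contains no core port, and at most one port for each $u\in U$. Fix such a $Y$. The parts that meet $W$ in $Y$ and agree with $z$ on $Y$ have total probability at most $\prob(x|_Y=z|_Y)\le16^{|Y|}/(n-K)_{|Y|}$, since $F_A$ is $4$-dense. Within such a part with $|Q|\le 2K^4$, the remaining ports of $W$ agree with $z$ with probability at most $2^{|W|/K^3}/(n-3K^4)_{|W|-|Y|}$. Summing over $Y$, and using $|W|\le K^2+tK$, bounds the left side of \eqref{eq:strip} by
$$\big(1+O(N^{-4})\big)\,2^{1/K}\,\big(2^{1/K^2}(1+16K)\big)^t .$$
This proves \eqref{eq:strip}. The same bound holds for $y$.

\emph{The core agrees at the right rate.} Let $\mu$ be the measure obtained by weighting the probability space of \eqref{eq:goal} by $n^\kappa\one_{\mathcal C}\one[x,y\text{ safe}]$. For a fixed placement and $z\in[n]^\kappa$, let
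$$f(z)=n^\kappa\,\prob(x\text{ is safe and has the names }z\text{ on the non-edge core cells}),$$
and define $f'(z)$ from $y$. The total mass of $\mu$ is $\E ff'$, where the expectation is over the placement and a uniform $z$. The case $t=0$ of \eqref{eq:strip} gives $f,f'\le1+1/K$, while $\E f,\E f'\ge1-O(K^{-2})$. By \eqref{eq:product}, the mass of $\mu$ is at least $1-O(K^{-2})$.

\emph{The other lines have little effect.} Fix the placement and a safe $x$, and integrate over $y$ and the remaining cells. By \eqref{eq:strip} for $y$, the resulting measure on any $t$ of the rows on which $\varphi$ depends has density at most $2(20K)^t$. We have $\varphi^\emptyset=1$, and $\|\varphi^U\|_2\le3\binom m{|U|}^{-1/2}$ by \eqref{eq:bounded} and \eqref{eq:es}. Also $\binom Nt^2/\binom mt\le(N^2/m)^t=N^{-t}$, since $t!\,(m)_t\ge m^t$. Hence
$$\int|\varphi-1|\,d\mu\le\sum_{t\ge1}\binom Nt\cdot2(20K)^t\cdot3\binom mt^{-1/2}\le6\sum_{t\ge1}\Big(\frac{20K}{\sqrt N}\Big)^t=O(K^{-4}).$$
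The same holds for $\psi$. Finally $\varphi\psi\ge1-|\varphi-1|-|\psi-1|$, so $\int\varphi\psi\,d\mu\ge1-O(K^{-2})$. This implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Call an edge of the overlap graph \emph{new} if its name is not in $S$. Call a pair of normal pieces \emph{tame} if no new edge touches the forest and no two new edges share a vertex.

Given $x$ with a normal piece, the set $a$ is fixed and has at most $3KN^4$ names, while $y$ is independent and uniform in the $4$-dense set $F_B$. A given name outside $S$ lies in a column of $J_0$ with probability $O(K/L)$. Two such names share a column with probability $O(1/L)$. The same holds with the players exchanged. So the pieces are normal but not tame with probability $O(K^2N^8/L)=O(K^2N^{-4})$.

Let $\tau\le K$ be the number of trees in the forest. For tame pieces, the overlap graph consists of these trees and $\sigma\le6KN^3$ further components, each a single vertex or a single edge. In that case $|I|+|J|-|a\cap b|=\tau+\sigma$. Put $\sigma=0$ when the pieces are not tame. For all normal pieces $|I|+|J|\le6KN^3$, so Claim \ref{cl:bulk} gives
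$$\E\,Z(\emptyset,\emptyset)\ge1-\frac4n-\frac{\tau+\E\sigma}M-O\Big(\frac{K^3}{NM}\Big)-O\Big(\frac1{KM}\Big).$$
By Claim \ref{cl:small}, the $\sigma$ small components contribute at least $(\E\sigma-O(K/N))/M$ to $Z$. By Claim \ref{cl:tree}, the trees contribute at least $(\tau-O(1/K))/M$. These contributions come from distinct pairs $(I',J')$. Adding them gives $Z\ge1-O(1/(KM))$.
\end{proof}

\section{General Patterns}
In this section we prove Theorem \ref{thm:dichotomy}. For the lower bound, we amplify one failure of the triangle inequality by tensor powers, a standard device in the theory of graph norms \cite{Hat10}, and then embed set disjointness.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $H_1,\ldots,H_r$ be the components of $H$, so that $\hom(H,A)=\prod_i\hom(H_i,A)$. If $H_i$ is weakly norming, then non-negativity, the triangle inequality and convexity give
$$\sum_t\hom(H_i,A^t)\le\hom(H_i,A)\le s^{e(H_i)-1}\sum_t\hom(H_i,A^t).$$
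For the first part it is therefore enough for each server to send its $r$ local counts.

Now suppose that $H_1$ is not weakly norming, and put $e=e(H_1)$. Then there are non-negative symmetric matrices $U,W$ and reals $a>\hom(H_1,U)^{1/e}$, $b>\hom(H_1,W)^{1/e}$ with $\hom(H_1,U+W)>(a+b)^e$. Expand both sides as sums over the 2-colorings $\chi$ of the edges of $H_1$. Write $\hom_\chi(U,W)$ for the term on the left that uses $U$ on one color and $W$ on the other. For some $\chi$ we get
$$\hom_\chi(U/a,W/b)>1>\max\{\hom(H_1,U/a),\ \hom(H_1,W/b)\}.$$

Scale $U/a$ and $W/b$ by a common factor so that the entries of their sum are at most $1$. Replace each index by a large set of vertices. Independently assign each pair of vertices to a graph $A_0$, to a graph $B_0$, or to neither, using the two matrices as probabilities. The normalized counts converge in probability to those of the matrices. So there are fixed edge-disjoint simple graphs $A_0,B_0$ on $n_0$ vertices, and $\theta>1$, such that
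$$\hom(H_1,A_0+B_0)\ge\hom_\chi(A_0,B_0)\ge\theta\mu,\qquad\mu=\max\{1,\ \hom(H_1,A_0),\ \hom(H_1,B_0)\}.$$
Let $A=A_0^{\otimes\ell}$ and $B=B_0^{\otimes\ell}$. These graphs are edge-disjoint. Since $\hom_\chi$ is multiplicative under tensor products, $\hom(H_1,A+B)\ge(\theta\mu)^\ell$, whereas $\hom(H_1,A)$ and $\hom(H_1,B)$ are at most $\mu^\ell$.

Put $m=\lfloor\theta^{\ell/2}\rfloor$, and suppose Alice and Bob hold sets $x,y\subseteq[m]$. Take $m$ disjoint blocks of $n_0^\ell$ vertices. Alice puts a copy of $A$ on each block indexed by $x$, and Bob puts a copy of $B$ on each block indexed by $y$. Each player adds copies on private blocks until he or she has exactly $m$ of them. Alice also adds a disjoint copy of $H$.

If $x$ and $y$ are disjoint, the count for each $H_i$ is exactly
$$\nu_i=m\big(\hom(H_i,A)+\hom(H_i,B)\big)+\hom(H_i,H)>0 .$$
If they intersect, the count for each $H_i$ is still at least $\nu_i$, and the count for $H_1$ is at least $(\theta\mu)^\ell=\Omega(m\nu_1)$. So $\hom(H,\cdot)$ differs by a factor $\Omega(m)$ between the two cases. The number of vertices is $O(mn_0^\ell)=m^{O(1)}$. Set disjointness on $[m]$ requires $\Omega(\sqrt m)$ qubits of communication, even with prior entanglement \cite{Razb03}. This proves the second part.
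\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL23} S.~Arunachalam, U.~Girish and N.~Lifshitz. One clean qubit suffices for quantum communication advantage. arXiv:2310.02406, 2023.

\bibitem{BCLM11} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux and B.~Maurey. Correlation and Brascamp--Lieb inequalities for Markov semigroups. \emph{Int. Math. Res. Notices}, 2011(10):2177--2216, 2011.

\bibitem{CM18} C.~Cade and A.~Montanaro. The quantum complexity of computing Schatten $p$-norms. arXiv:1706.09279, 2017.

\bibitem{CS24} P.~Caputo and J.~Salez. Entropy factorization via curvature. arXiv:2407.13457, 2024.

\bibitem{CL17} D.~Conlon and J.~Lee. Finite reflection groups and graph norms. \emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{EKMWZ24} H.~Esfandiari, P.~Kacham, V.~Mirrokni, D.~P. Woodruff and P.~Zhong. Optimal communication for classic functions in the coordinator model and beyond. In \emph{STOC}, 2024. arXiv:2403.20307.

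\bibitem{FMW25} Y.~Fei, D.~Minzer and S.~Wang. Multi-pass streaming lower bounds for approximating Max-Cut. arXiv:2503.23404, 2025.

\bibitem{Gav26} D.~Gavinsky. On the quantum communication complexity of total functions. arXiv:2608.18784, 2026.

\bibitem{GLMWZ16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J. Comput.}, 45(5):1835--1869, 2016.

\bibitem{GPW17} M.~G\"o\"os, T.~Pitassi and T.~Watson. Query-to-communication lifting for BPP. In \emph{FOCS}, 2017.

\bibitem{Hat10} H.~Hatami. Graph norms and Sidorenko's conjecture. \emph{Israel J. Math.}, 175:125--150, 2010.

\bibitem{HY26} Y.~Huang and Z.~Ye. Quantum advantage of permutation-invariant functions in communication complexity. arXiv:2609.40116, 2026.

\bibitem{Kal21} J.~Kallaugher. A quantum advantage for a natural streaming problem. In \emph{FOCS}, 2021.

\bibitem{KPV24} J.~Kallaugher, O.~Parekh and N.~Voronova. Exponential quantum space advantage for approximating maximum directed cut in the streaming model. In \emph{STOC}, 2024.

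\bibitem{KVW14} R.~Kannan, S.~S. Vempala and D.~P. Woodruff. Principal component analysis and higher correlations for distributed data. In \emph{COLT}, 2014. arXiv:1304.3162.

\bibitem{KR11} B.~Klartag and O.~Regev. Quantum one-way communication can be exponentially stronger than classical communication. In \emph{STOC}, 2011.

\bibitem{KL19} H.~Klauck and D.~Lim. The power of one clean qubit in communication complexity. arXiv:1807.07762, 2018.

\bibitem{KL98} E.~Knill and R.~Laflamme. Power of one bit of quantum information. \emph{Phys. Rev. Lett.}, 81:5672--5675, 1998.

\bibitem{LNP26} S.~L\"uderssen, S.~Neumann and P.~Peng. Near-optimal four-cycle counting in graph streams. arXiv:2604.00828, 2026.

\bibitem{MV20} A.~McGregor and S.~Vorotnikova. Triangle and four cycle counting in the data stream model. In \emph{PODS}, 2020.

\bibitem{Raz99} R.~Raz. Exponential separation of quantum and classical communication complexity. In \emph{STOC}, 1999.

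\bibitem{Razb03} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.}, 67(1):145--159, 2003.

\bibitem{Sid20} A.~Sidorenko. Weakly norming graphs are edge-transitive. \emph{Combinatorica}, 40:601--604, 2020.

\bibitem{WZ12} D.~P. Woodruff and Q.~Zhang. Tight bounds for distributed functional monitoring. In \emph{STOC}, 2012.

\end{thebibliography}

\end{document}
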